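\documentclass[fleqn,12pt,twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Can two nodes tell how complex a network of equal nodes is?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The information produced by a network of equal nodes can be measured by
the sum $\Lambda$ of its positive Lyapunov exponents. The corresponding sum
$\Lambda_C$ along the synchronous solution is much easier to compute.
Baptista, Moukam Kakmeni, Del Magno and Hussein conjectured that the
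inequality between $\Lambda$ and $\Lambda_C$ found for two nodes passes to
larger networks once the coupling is rescaled. We disprove this conjecture.
There is a smooth flow for which two nodes have $\Lambda<\Lambda_C$, and
every larger connected network has $\Lambda>\Lambda_C$, at all positive
coupling strengths. We then find what survives. For weakly coupled smooth
expanding circle maps the conjecture holds generically, uniformly in the size
and the topology. For Bernoulli maps it can fail, and the inequality then
reverses at a critical ratio of the first two moments of the degree. Both
facts follow from an expansion of the entropy in subgraph counts, valid to
all orders on every graph. This expansion predicts the entropy of a large
network from those of networks with two and three nodes.
\end{abstract}

\section{Introduction}

How much of the behavior of a network is fixed by its nodes, and how much by
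the way they are wired? For the stability of complete synchronization, Pecora
and Carroll \cite{pecora} separated the two contributions: one computation on
a single node, together with the spectrum of the connecting matrix, gives all
the Lyapunov exponents of the synchronous solution. These are the conditional
exponents, and we write $\Lambda_C$ for the sum of the positive ones.

Away from synchrony there is no such reduction. The quantity of interest there
is the sum $\Lambda$ of the positive exponents of a typical solution, which
bounds the Kolmogorov--Sinai (KS) entropy \cite{ruelle78}. Baptista, Moukam
Kakmeni, Del Magno and Hussein \cite{source} called a network UPPER when
$\Lambda_C$ bounds $\Lambda$ from above, and LOWER when it bounds $\Lambda$
from below. On numerical evidence, they conjectured that this character does
not depend on the size or the topology, so that it can be read from two
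coupled nodes. The conjecture was later used, as an unproved hypothesis, to
bound the information rate of neural networks \cite{bkg}. Exact entropy
formulas are known for networks with constant Jacobian \cite{ab,mf}, but there
$\Lambda=\Lambda_C$. We know of no earlier proof or counterexample.

In this work we show that the conjecture is false even in its weakest form
(Theorem~\ref{th:flow}). We then prove a quantitative version of it for generic
weakly coupled expanding maps (Theorem~\ref{th:first}), locate a transition
between the two characters in networks of Bernoulli maps
(Theorem~\ref{th:bern}), and give a prediction formula that holds whether or
not the character is preserved (Theorem~\ref{th:all}).

The results on maps belong to response theory. Smooth dependence of the
physical measure on the coupling is known for lattices \cite{jl,bfg}, and
linear response is known in the all-to-all limit \cite{st}. The closest work
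is that of Maquera \cite{maquera}, on the mean-field limit of dense graphs. He
shows that the linear response of a node is proportional to its degree, and
derives a formal expansion of the density over trees, which he justifies up to
second order. Our recursion (\ref{recursion}) is the analogue of his for a
finite network. We justify it to all orders on every finite graph, sparse or
dense, and apply it to the entropy. The transition in Theorem~\ref{th:bern} is
caused by a term that disappears in the dense limit. Regularity estimates that
do not depend on the number of nodes, as in our Lemma~\ref{lem:ly}, are a
familiar tool for coupled maps \cite{kl,ett}.

\section{Active networks}

As in \cite{source}, we consider $N\ge2$ equal nodes $x_i\in\R^d$ obeying
\begin{equation}\label{flow}
\dot x_i=F(x_i)+\sigma\sum_j\G_{ij}H(x_j)+g\sum_j\CC_{ij}S(x_i,x_j),
\end{equation}
with $\sigma>0$ and $g\in\R$. We also consider the discrete-time network
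$x\mapsto T(x)$ on the torus $\T^N$, $\T=\R/\mathbb Z$, given by
\begin{equation}\label{map}
T_i(x)=f(x_i)+\sigma\sum_j\G_{ij}H(x_j)+g\sum_j\CC_{ij}S(x_i,x_j)\pmod 1 .
\end{equation}
Here $\G=A-\diag(\omega_i)$, where $A$ is the adjacency matrix of a connected,
simple, undirected graph and $\omega_i$ is the degree of node $i$. We write
$\omega_{\max}$ for the largest degree and
$\av{\omega^l}=N^{-1}\sum_i\omega_i^l$. The matrix $\CC$ is the adjacency
matrix of a simple undirected graph in which all nodes have the same degree
$k\ge1$. The synchronization manifold $x_1=\dots=x_N$ is then invariant. The
network with $N=2$ will be called the \emph{pair}.

The sum $\Lambda$ is taken along a Lebesgue-typical solution. The sum
$\Lambda_C$ is taken along a typical synchronous solution, and includes the
transversal directions. We set
\[
\Delta=\Lambda-\Lambda_C .
\]
A network is UPPER if $\Delta\le0$ and LOWER if $\Delta\ge0$, and it is
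\emph{strictly} so if $\Delta\neq0$. These are the names used in the
Introduction and the examples of \cite{source}. They are interchanged in some
other passages of that paper, which does not affect the conjecture.

\section{The conjecture and its failure}

The conjecture is given in two forms in \cite{source}. In both, the node
dynamics and the functions $H,S$ are fixed, and a reference network, usually
the pair, is known to have a certain character on some coupling intervals.

\begin{itemize}
\item[(E)] \emph{Existence form.} For a network of any other size, there are
coupling intervals on which it has the same character.
\item[(R)] \emph{Rescaled form.} Such intervals are obtained from those of the
pair by $\sigma\mapsto2\sigma/|\gamma_2|$ and $g\mapsto g/k$, where $\gamma_2$
is the second largest eigenvalue of $\G$.
\end{itemize}

Form (E) asks very little. It holds, for instance, for any network that
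synchronizes completely on some interval, since there $\Delta=0$. To refute it
one must control the sign of $\Delta$ at every coupling strength.

\begin{theorem}\label{th:flow}
Let $\D$ be a nonempty finite set of positive integers. There are a dimension
$d$, maps $F,H\in C^\infty(\R^d,\R^d)$ and an open set $\mathcal U\subset\R^d$
such that the following holds for the network (\ref{flow}) with $S=0$, for
every graph and every $\sigma>0$.

The set $\mathcal U^N$ is forward invariant, and Lebesgue-almost every solution
in it is distributed according to one mixing, non-atomic measure, with KS
entropy $\Lambda$. The dynamics on the synchronization manifold has such a
measure too. Moreover:
\begin{itemize}
\item[(a)] if all the degrees belong to $\D$, then $\Lambda<\Lambda_C$;
\item[(b)] if every node with degree in $\D$ has a neighbor with degree outside
$\D$, then $\Lambda>\Lambda_C$.
\end{itemize}
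\end{theorem}

Take $\D=\{1\}$. The pair satisfies (a), and every connected graph with
$N\ge3$ satisfies (b). So the pair is strictly UPPER at all couplings and every
larger network is strictly LOWER at all couplings. Both (E) and (R) are false,
although the ergodicity assumptions of \cite{source} are met. In particular,
$\Lambda_C$ can bound the entropy of the pair and bound that of no larger
network.

Larger reference networks do not help. With $\D=\{1,\dots,n-1\}$, all networks
with at most $n$ nodes are strictly UPPER, and all larger all-to-all networks
are strictly LOWER. In fact, the set of sizes at which the all-to-all network
is UPPER can be any prescribed nonempty finite set. Theorem~\ref{th:flow} is
proved in Section~\ref{sec:flows}.

\section{Coupling strength intervals that preserve the character}
\label{sec:intervals}

We now look for conditions under which the conjecture is true. In the network
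(\ref{map}), let $f:\T\to\T$, $H:\T\to\R$ and $S:\T^2\to\R$ be $C^\infty$, with
$\min|f'|>1$. Let $h$ be the invariant density of $f$, let $L$ be its transfer
operator, and let $\lambda=\int h\log|f'|$ be its Lyapunov exponent. The
first-order change of $h$ when $f$ is perturbed in the direction $v$ is
\[
\RR v=-(1-L)^{-1}\big(L(vh)\big)' ,
\]
the inverse being taken on functions of zero mean. For a smooth function
$U(x,y)$, put $\bar U(x)=\int U(x,y)h(y)\,dy$ and $U^0(x)=U(x,x)$, and define
\begin{equation}\label{cU}
c[U]=\int\log|f'|\;\RR(\bar U-U^0)\,dx
+\int\frac{\bar U'(x)-\partial_1U(x,x)}{f'(x)}\,h(x)\,dx .
\end{equation}
Let $c_S=c[S]$, and let $c_H$ be the value of $c$ at $U(x,y)=H(y)-H(x)$. For
this $U$ the second integral vanishes, so that
\begin{equation}\label{cH}
c_H=\int\log|f'|\;\RR(\bar H-H)\,dx,\qquad \bar H=\int Hh\,dx .
\end{equation}
In all statements about maps, the constants implied by $O(\cdot)$ depend only
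on $f,H,S$ and on the order of the expansion. They do not depend on $N$, on the
graphs or on the coupling strengths.

\begin{theorem}\label{th:first}
There is $\varepsilon_0>0$, depending only on $f,H,S$, such that every network
(\ref{map}) with $\sigma\omega_{\max}+|g|k\le\varepsilon_0$ is expanding, has
KS entropy $\Lambda$, and satisfies
\begin{equation}\label{first}
\frac{\Delta}{N}=\sigma\av{\omega}\,c_H+gk\,c_S
+O\big(\sigma^2\av{\omega^2}+g^2k^2\big).
\end{equation}
If $f'$ is not constant, then $c_H\ne0$ for an open and dense set of
functions $H$.
\end{theorem}

The proof is in the Appendix. Suppose first that $g=0$ and $c_H\neq0$. Since
$\av{\omega^2}\le\omega_{\max}\av{\omega}$, there is $\varepsilon>0$ such that
$\Delta$ has the sign of $c_H$ on the interval
\[
0<\sigma\le\varepsilon/\omega_{\max},
\]
for \emph{every} graph. Thus, for a nonlinear node and a generic coupling
function, all weakly coupled networks have the strict character of the pair.

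When both couplings act, Eq.~(\ref{first}) suggests the rescaling
\begin{equation}\label{rescale}
\sigma(N)=\frac{\sigma(2)}{\av{\omega}},\qquad g(N)=\frac{g(2)}{k}.
\end{equation}
It makes the leading term of $\Delta/N$ equal to $\sigma(2)c_H+g(2)c_S$, its
value for the pair. Hence it preserves the size of the gap per node as well as
its sign. More precisely, fix $\delta>0$ and $R\ge1$, and consider the graphs
with $\omega_{\max}\le R\av{\omega}$. The error in (\ref{first}) is then
$O\big(R(\sigma(2)+|g(2)|)^2\big)$. So all these networks have the strict
character of the pair whenever
\[
|\sigma(2)c_H+g(2)c_S|\ge\delta\,\big(\sigma(2)+|g(2)|\big)
\]
and $\sigma(2)+|g(2)|$ is below a threshold depending only on
$f,H,S,\delta,R$. Neither coupling needs to dominate the other.

Equation (\ref{rescale}) confirms the rule for $g$ in (R), and replaces
$|\gamma_2|/2$ by the mean degree. For all-to-all networks the two rules differ
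by the factor $2(N-1)/N$, which lies between $1$ and $2$. For rings they differ
by a factor of order $N^2$.

\section{Networks of Bernoulli maps}\label{sec:bern}

Let $g=0$. The nodes left out by Theorem~\ref{th:first} are those with constant
slope $f'=m$, where $m$ is an integer and $|m|\ge2$. For them $c_H=0$ for every
$H$, and the second order decides. Define
\[
\eta_t=\int H'(x)\,H'(f^t(x))\,dx,\qquad \eta_+=\sum_{t\ge1}\eta_t,\qquad
\kappa=\frac{\av{\omega^2}}{\av{\omega}} .
\]

\begin{theorem}\label{th:bern}
If $f'=m$, $g=0$ and $\sigma\omega_{\max}\le\varepsilon_0$, then
\begin{equation}\label{second}
\frac{\Delta}{N}=\frac{\sigma^2\av{\omega}}{2m^2}\,(\eta_0-2\eta_+\kappa)
+O\big(\sigma^3\av{\omega^3}\big).
\end{equation}
Suppose that $\eta_+>0$, and put $\kappa_c=\eta_0/(2\eta_+)$. For every
$\delta>0$ there is $\varepsilon>0$ such that a network with
$0<\sigma\omega_{\max}\le\varepsilon$ is strictly LOWER if
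$\kappa\le\kappa_c-\delta$ and strictly UPPER if $\kappa\ge\kappa_c+\delta$.
\end{theorem}

As an example, take
\begin{equation}\label{example}
f(x)=2x,\qquad H(x)=\frac{\sin2\pi x}{2\pi}+a\,\frac{\sin4\pi x}{4\pi},
\qquad a>0 .
\end{equation}
Then $\eta_0=(1+a^2)/2$, $\eta_1=a/2$ and $\eta_t=0$ for $t\ge2$. Therefore
$\kappa_c=(1+a^2)/(2a)$, which takes every value in $[1,\infty)$.

The number $\kappa$ is the average of $(\omega_i+\omega_j)/2$ over the edges.
It equals $1$ for the pair and is at least $3/2$ for any other connected graph.
Choose $a=1/2$, so that $\kappa_c=5/4$, and $\delta=1/4$. The pair is strictly
LOWER for $0<\sigma\le\varepsilon$, and every larger network is strictly UPPER
for $0<\sigma\le\varepsilon/\omega_{\max}$.

For the all-to-all topology, $|\gamma_2|=N$ and $\omega_{\max}=N-1$, and the
rule (R) sends $(0,\varepsilon/2]$ to $(0,\varepsilon/N]$. It therefore predicts
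the wrong character at every point of that interval, for every $N\ge3$. So (R)
fails already for the doubling map with a coupling made of two harmonics.

For fixed $N$, this failure persists on compact subintervals under small smooth
perturbations of $f$ and $H$, because the invariant density of an expanding map
depends continuously on the map \cite{baladi}. The interval provided by
Theorem~\ref{th:first} for a perturbed node may thus be followed by an interval
on which the characters differ.

\section{Networks of chaotic flows}\label{sec:flows}

Here we prove Theorem~\ref{th:flow}. Each node consists of autonomous chaotic
drives, a filter that receives the coupling, and a further chaotic flow whose
speed is set by the filter. Such time-changed skew products are classical in
ergodic theory (see, e.g., \cite{ddkn}). The point of the construction is that
the skewness of the signal entering a node reveals its degree, and no rescaling
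of $\sigma$ changes a skewness.

Let $\varphi^t$ be the geodesic flow on the unit tangent bundle $M$ of a closed
orientable surface of curvature $-1$, and let $X$ be its vector field. The
normalized volume $\mu$ is invariant and mixing, and there is a smooth frame
$X,W^+,W^-$ with $D\varphi^tW^\pm=e^{\pm t}W^\pm\circ\varphi^t$ \cite{kh}. Fix
$y\in C^\infty(M)$ with $|y|\le1$, $\int y\,d\mu=0$ and
$s_3=\int y^3d\mu\ne0$, and put $s_2=\int y^2d\mu$.

\subsection{A function that detects the degree}

Let $Y_0,Y_1,\dots$ be independent and distributed as $y$ under $\mu$. The
variable $\sum_{j=1}^\omega(Y_j-Y_0)$ is bounded by $2\omega$. Its second
moment is $(\omega^2+\omega)s_2$ and its third is $(\omega-\omega^3)s_3$. The
function
\[
\chi(\omega)=\frac{(\omega^3-\omega)^2}{(\omega^2+\omega)^3}
=\frac{(\omega-1)^2}{\omega^2+\omega}
\]
is strictly increasing for $\omega\ge1$ and tends to $1$. For $\nu\in\D$, let
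\[
P_\nu(z^1,z^2,z^3)=s_3^{-2}(z^1z^2)^3-\chi(\nu)\,s_2^{-3}(z^1z^2z^3)^2 .
\]
On three independent copies of the variable above, $P_\nu$ has mean
$(\omega^2+\omega)^3(\chi(\omega)-\chi(\nu))$.

Let $P$ be the product of two copies of $P_\nu$ for each $\nu\in\D$, all in
disjoint triples of variables. It is a homogeneous polynomial of degree $2p$ on
$\R^p$, where $p=6|\D|$. If $\zeta_\omega\in\R^p$ is a vector of independent
copies of $\sum_{j=1}^\omega(Y_j-Y_0)$, then
\[
\E P(\zeta_\omega)=(\omega^2+\omega)^p\prod_{\nu\in\D}
\big(\chi(\omega)-\chi(\nu)\big)^2 .
\]
This vanishes for $\omega\in\D$. For all other integers $\omega\ge1$ it is at
least $b\,\omega^{2p}$, with a constant $b>0$. Also
$|\zeta_\omega|^{2p}\le b'\omega^{2p}$ with $b'=(4p)^p$. Put $\nu_*=\max\D$,
choose $K$ with $Kb-b'>b'\nu_*^{2p}$, and define
\[
\Phi(z)=KP(z)-\frac12\,\frac{|z|^{2p}}{1+|z|^{2p}},\qquad
\bar\Phi(\omega)=\E\,\Phi(\sigma\zeta_\omega).
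\]
By homogeneity of $P$, for every $\sigma>0$,
\begin{align}
-\min\{\tfrac12,\;b'(\sigma\nu_*)^{2p}\}\le\bar\Phi(\omega)&<0
&&\text{if }\omega\in\D,\label{in}\\
\bar\Phi(\omega)&>b'(\sigma\nu_*)^{2p}\,\omega^{2p}
&&\text{if }\omega\notin\D.\label{out}
\end{align}

\subsection{The network and its exponents}

A node has variables $(\theta,z,w)\in M^p\times\R^p\times M$. The function $H$
has only $z$-components, equal to $(y+Xy)(\theta^\alpha)$. For
$\alpha=1,\dots,p$ the network is
\begin{equation}\label{net}
\begin{aligned}
\dot\theta_i^\alpha&=X(\theta_i^\alpha),\qquad
\dot w_i=\big(1+\Phi(z_i)\big)X(w_i),\\
\dot z_i^\alpha&=-z_i^\alpha+\sigma\sum_j\G_{ij}\,(y+Xy)(\theta_j^\alpha).
\end{aligned}
\end{equation}

To write it in $\R^d$, note that $M^{p+1}$ is parallelizable, so it embeds in a
Euclidean space with trivial normal bundle. On a tubular neighborhood
$M^{p+1}\times\R^\ell$ add the equation $\dot v=-v$ for the normal coordinate,
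and cut off $F$ and $H$ smoothly outside $|v|\le1$. The coupling acts only on
the Euclidean coordinates $z$, so the system has exactly the form (\ref{flow}).
With $\mathcal U=\{|v|<1\}$, the set $\mathcal U^N$ is forward invariant.

Set $\xi_i^\alpha=z_i^\alpha-\sigma\sum_j\G_{ij}y(\theta_j^\alpha)$. Then
$\dot\xi=-\xi$, and
\[
w_i(t)=\varphi^{\tau_i(t)}w_i(0),\qquad
\tau_i(t)=\int_0^t\big(1+\Phi(z_i(s))\big)\,ds .
\]
The drives form a product of mixing flows, which is mixing. Under $\mu^{pN}$,
the vector $z_i-\xi_i$ is distributed as $\sigma\zeta_{\omega_i}$. By
Birkhoff's theorem, for almost every $\theta(0)$ and all values of the other
variables,
\begin{equation}\label{speed}
\tau_i(t)/t\to1+\bar\Phi(\omega_i)\ge\tfrac12 .
\end{equation}
Along a synchronous solution, $z_i=\xi_i\to0$, so $\tau_i(t)/t\to1$.

Write the variational equation in the coordinates $(v,\theta,\xi,w)$, using the
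frame $X,W^\pm$ on each copy of $M$. Its coefficients are bounded along each
solution. It is triangular, since the only off-diagonal terms feed
$\delta\theta$ and $\delta\xi$ into the $X$-components of the $\delta w_i$. The
diagonal entries are $-1$ for $v$ and $\xi$, the triple $0,\pm1$ for each
$\theta_i^\alpha$, and the triple $0,\pm(1+\Phi(z_i))$ for each $w_i$. By
Lyapunov's theorem on bounded triangular systems, the exponents are the time
averages of the diagonal entries whenever these averages exist \cite{bp}. Hence
\begin{equation}\label{exact}
\Lambda_C=(p+1)N,\qquad \Delta=\sum_i\bar\Phi(\omega_i).
\end{equation}

In case (a), every term of this sum is negative by (\ref{in}). In case (b),
the number of nodes with degree in $\D$ is at most
$\sum_{\omega_i\notin\D}\omega_i\le\sum_{\omega_i\notin\D}\omega_i^{2p}$, and
at least one node has degree outside $\D$. Then (\ref{in}) and (\ref{out}) give
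$\Delta>0$.

It remains to check the ergodic properties. The attractor $\{\xi=0,\,v=0\}$ is
a copy of $M^{pN}\times M^N$, on which the flow preserves
$\mu^{pN}\times\mu^N$. For observables of the form
$u(\theta)\prod_iu_i(w_i)$ and $\tilde u(\theta)\prod_i\tilde u_i(w_i)$, with
bounded factors, the correlation at time $t$ is
\[
\int u(\varphi^t\theta)\,\tilde u(\theta)\prod_i
\Big(\int(u_i\circ\varphi^{\tau_i(t)})\,\tilde u_i\,d\mu\Big)\,
d\mu^{pN}(\theta).
\]
By (\ref{speed}), the product over $i$ converges boundedly, for almost every
$\theta$, to the product of the means. Since the drives are mixing, so is the
whole measure. It is a smooth volume on the attractor, and the normal exponents
are negative, so Pesin's formula \cite{bp} shows that its entropy is $\Lambda$.

Finally, $\xi$ decays exponentially. So the difference between $\tau_i(t)$ and
its value for $\xi(0)=0$ has a limit $\delta_i(\theta,\xi)$. The solution
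through $(v,\theta,\xi,w)$ is therefore asymptotic to the one through
$(0,\theta,0,(\varphi^{\delta_i}w_i)_i)$. This shift of $w$ preserves $\mu^N$,
and Fubini's theorem shows that almost every solution in $\mathcal U^N$ is
distributed according to the mixing measure. The same argument for one
uncoupled node applies to the synchronization manifold. This proves
Theorem~\ref{th:flow}.\hfill$\square$

\medskip
For $\D=\{1\}$, the pair stays UPPER when $\G$ is any $2\times2$ Laplacian,
weighted or directed, because each node still receives a multiple of $\zeta_1$.
The counterexample thus also covers the formulation in the Appendix of
\cite{source}, where the reference character is required for all connecting
matrices.

\section{Application to the prediction of the entropy of large networks}

The purpose of the conjecture was to learn about a large network from small
ones. For weakly coupled maps this can be done, provided that one transfers the
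values of $\Lambda$ and not only the sign of $\Delta$. For a connected graph
$\Gamma$ with $e(\Gamma)\ge1$ edges, let $N_\Gamma$ be the number of subgraphs
of the network, induced or not, that are isomorphic to $\Gamma$.

\begin{theorem}\label{th:all}
Let $f,H$ be as in Section~\ref{sec:intervals}, let $g=0$, and let $\Xi$ denote
either $\Lambda-N\lambda$ or $\Delta$. There are numbers $a_{l,\Gamma}$,
independent of the network, such that for every $n\ge1$ and every graph with
$\sigma\omega_{\max}\le\varepsilon_0$,
\begin{equation}\label{allorders}
\Xi=\sum_{l=1}^n\sigma^l\sum_{e(\Gamma)\le l}a_{l,\Gamma}\,N_\Gamma
+O\Big(\sigma^{n+1}\sum_i\omega_i^{n+1}\Big).
\end{equation}
\end{theorem}

Applying (\ref{allorders}) to the graphs $\Gamma$ themselves gives a triangular
system for the coefficients. Hence the networks with at most $n+1$ nodes
determine the entropy of all networks up to order $n$.

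For $n=2$ only two graphs occur: the edge, with
$N_\Gamma=\frac12\sum_i\omega_i$, and the chain of three nodes, with
$N_\Gamma=\sum_i\binom{\omega_i}{2}$. Let $\Xi_2$ and $\Xi_3$ be the values of
$\Xi$ for the pair and for this chain, at the same $\sigma$. Eliminating the
coefficients, we obtain
\begin{equation}\label{predict}
\frac{\Xi}{N}=\frac{\av{\omega}}2\,\Xi_2
+\frac{\av{\omega^2}-\av{\omega}}2\,(\Xi_3-2\Xi_2)
+O\big(\sigma^3\av{\omega^3}\big).
\end{equation}
Two small networks and two moments of the degree thus give the KS entropy per
node of any network to second order. Triangles, and correlations between the
degrees of neighbors, can enter only from the third order on.

\section{Conclusions}

The UPPER or LOWER character is not determined by the node dynamics and the
coupling functions. It can depend on the degrees in a way that no rescaling of
the coupling removes, and no finite collection of reference networks determines
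it in general.

For smooth expanding circle maps at weak coupling, the conjecture holds
whenever the first-order term in (\ref{first}) is nonzero, because that term is
a sum of equal contributions from the links. This is the generic case. When the
term vanishes, adjacent links matter, and for Bernoulli maps the character can
switch at a critical value of $\av{\omega^2}/\av{\omega}$.

Our positive results are limited to this class of maps and to weak coupling.
They do not decide the character of the Hindmarsh--Rose networks or of the
discontinuous maps simulated in \cite{source}. Theorem~\ref{th:flow} shows that
a proof for those models would have to use their particular dynamics.

\section{Appendix}

\subsection{Estimates independent of the number of nodes}

We use the following classical facts about a $C^\infty$ expanding map of a
torus \cite{ruelle89,baladi}. It has a unique invariant probability density,
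which is smooth and positive. The corresponding measure is mixing, and its
entropy is the average of the logarithm of the Jacobian. For each $r\ge1$, the
identity minus the transfer operator has a bounded inverse on the $C^r$
functions of zero mean. We use this last fact only in a bounded number of
dimensions.

It is convenient to treat the more general system
\[
T_i(x)=f(x_i)+V_i(x),\qquad V_i=\sum_ju_{ij},\qquad
u_{ij}=Q_{ij}U_{ij}(x_i,x_j).
\]
Here $Q$ is symmetric and nonnegative, its row sums satisfy
$0<q_i\le\varepsilon_0$, and the $U_{ij}$ are uniformly bounded in $C^r$ for
each $r$. We use $\|u\|_{C^r}=\max_{|\alpha|\le r}\sup|\partial^\alpha u|$.
The network (\ref{map}) corresponds to $Q=\sigma A+|g|\CC$ and
\[
u_{ij}=\sigma A_{ij}\big(H(x_j)-H(x_i)\big)+g\,\CC_{ij}S(x_i,x_j).
\]
Diagonal entries of $Q$ are allowed, so that the synchronous map $f+gkS^0$ is
the case $N=1$, $Q_{11}=|g|k$. Constants $C$ never depend on $N$ or $Q$.

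Let $\LL$ be the transfer operator of $T$, and put
$[u]_r=\max_{|\alpha|=r}\|\partial^\alpha u\|_{L^1(\T^N)}$.

\begin{lemma}\label{lem:ly}
If $\varepsilon_0$ is small, there is $\beta<1$ such that
$\|DT^{-1}\|_{\ell^1\to\ell^1}\le\beta$ everywhere and, for $r\ge1$,
\begin{equation}\label{ly}
[\LL u]_r\le\beta^r[u]_r+C_r\sum_{s<r}[u]_s .
\end{equation}
In particular $T$ is expanding, and its invariant density satisfies
$[\rho]_r\le C_r'$ for all $r$.
\end{lemma}

\begin{proof}
We have $DT=\diag(f'(x_i))+DV$ and
\begin{equation}\label{DV}
\|(DV)_{ji}\|_{C^r}\le C_rZ_{ji},\qquad Z=Q+\diag(q_i).
\end{equation}
The column sums of $Z$ are at most $2\varepsilon_0$. For $B=DT^{-1}$, the
Neumann series gives
\[
\sum_j\sup|B_{ji}|\le\big(\min|f'|-2C_0\varepsilon_0\big)^{-1}=:\beta<1 .
\]
Differentiate $B$ repeatedly using $\partial B=-B(\partial DT)B$. This bounds
the matrix with entries $\|B_{ji}\|_{C^r}$, entry by entry, by a sum of
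products of the matrices $(\sup|B_{ji}|)$ and $(\|DT_{ji}\|_{C^r})$. The number
and the length of these products depend only on $r$. Hence
$\sum_j\|B_{ji}\|_{C^r}$ is bounded by a constant depending on $r$.

For a test function $\phi$ we have
$(\partial_i\phi)\circ T=\sum_jB_{ji}\,\partial_j(\phi\circ T)$. Integration by
parts gives $\partial_i\LL u=\LL\sum_j\partial_j(B_{ji}u)$, and so
\[
\partial_{i_1}\cdots\partial_{i_r}\LL u=\LL\sum_{j_1,\dots,j_r}
\partial_{j_1}\Big(B_{j_1i_1}\cdots\,\partial_{j_r}(B_{j_ri_r}u)\Big).
\]
Expand by the Leibniz rule, and recall that $\LL$ does not increase the $L^1$
norm. The terms with all $r$ derivatives on $u$ contribute at most
$\beta^r[u]_r$. The others have fewer derivatives on $u$, and their
coefficients are summable by the bound above. This proves (\ref{ly}). Taking
$u=\rho=\LL\rho$, with $[\rho]_0=1$, gives the last claim by induction on $r$.
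\end{proof}

All exponents of $T$, along any orbit, are thus at least $-\log\beta>0$. For
the network (\ref{map}) it follows that
\begin{equation}\label{logdet}
\Lambda=\int_{\T^N}\rho\,\log|\det DT|\,dx,\qquad
\Lambda_C=\int_\T h_g(x)\log|\det DT(x,\dots,x)|\,dx ,
\end{equation}
where $h_g$ is the invariant density of $f+gkS^0$, and that $\Lambda$ is the KS
entropy.

To obtain errors in terms of moments of the $q_i$, and not of their maximum, we
need a counting bound in the spirit of Sidorenko's inequality for trees
\cite{sidorenko}. Fix $n\ge1$, let $\Pi_{ij}=Q_{ij}/q_i$, and define
$\hat q_i\ge q_i$ by
\[
\hat q_i^{\,n}=\sum_{t\ge0}2^{-t}\sum_j(\Pi^t)_{ij}\,q_j^n .
\]
Since $\sum_iq_i\Pi_{ij}=q_j$, we have
\begin{equation}\label{stationary}
\sum_iq_i\,\hat q_i^{\,n}=2\sum_iq_i^{n+1}.
\end{equation}
For a set $I$ of nodes, let $q_I$ and $\hat q_I$ be the maxima over $I$. We say
that a sequence of links $(i_1,j_1),\dots,(i_p,j_p)$ is \emph{grown from} $I$
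if each $i_s$ lies in $I\cup\{j_1,\dots,j_{s-1}\}$. We then write
$J=I\cup\{j_1,\dots,j_p\}$.

\begin{lemma}\label{lem:count}
For $p\ge1$ and $l\ge0$ with $l+p-1\le n$, the sum over all sequences of $p$
links grown from $I$ satisfies
\[
\sum Q_{i_1j_1}\cdots Q_{i_pj_p}\,\hat q_J^{\,l}\le
C\,q_I\,\hat q_I^{\,l+p-1},
\]
where $C$ depends only on $p$ and $|I|$.
\end{lemma}

\begin{proof}
By definition, $\sum_j\Pi_{ij}\hat q_j^{\,n}\le2\hat q_i^{\,n}$. By Jensen's
inequality the same holds with $n$ replaced by any $l\in[0,n]$. Using
$\hat q_{I\cup\{j\}}^{\,l}\le\hat q_I^{\,l}+\hat q_j^{\,l}$, we get
\[
\sum_{i\in I}\sum_jQ_{ij}\,\hat q_{I\cup\{j\}}^{\,l}\le
3|I|\,q_I\,\hat q_I^{\,l}\le3|I|\,\hat q_I^{\,l+1}.
\]
Sum over the links one at a time, starting from the last. Use the second bound
for the links $p,\dots,2$ and the first bound for link $1$.
\end{proof}

\subsection{Expansion of the invariant density}

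Let $\pi_I$ integrate out the variables outside $I$, and let
$\rho_I=\pi_I\rho$. Let $L_I$ be the transfer operator of the uncoupled map on
$\T^I$. Define $\rho_I^{(0)}=\prod_{i\in I}h(x_i)$ and, for $l\ge1$,
\begin{equation}\label{recursion}
\rho_I^{(l)}=(1-L_I)^{-1}\sum_{p=1}^l\frac{(-1)^p}{p!}
\sum_{\substack{i_1,\dots,i_p\in I\\ j_1,\dots,j_p}}
\partial_{i_1}\cdots\partial_{i_p}L_I\pi_I
\big(u_{i_1j_1}\cdots u_{i_pj_p}\,\rho_J^{(l-p)}\big).
\end{equation}
The inverse is applied to derivatives, which have zero mean.

\begin{lemma}\label{lem:marg}
For $0\le l\le n$ and $r\ge1$,
\[
\Big\|\rho_I-\sum_{l'=0}^l\rho_I^{(l')}\Big\|_{C^r}\le C\,q_I\,\hat q_I^{\,l},
\]
where $C$ depends on $I$ only through $|I|$.
\end{lemma}

\begin{proof}
We use induction on $l$, for all $r$ and $I$ at once. For a test function
$\phi$ on $\T^I$, invariance gives
$\int\phi\,\rho_I=\int\phi\big((f(x_i)+V_i(x))_{i\in I}\big)\rho\,dx$. Expand
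$\phi$ to order $l$ in the $V_i$, with integral remainder, and integrate by
parts. Since $L_I\rho_I^{(0)}=\rho_I^{(0)}$, the result is
\begin{equation}\label{hierarchy}
(1-L_I)\big(\rho_I-\rho_I^{(0)}\big)=\sum_{p=1}^l\frac{(-1)^p}{p!}
\sum_{i_1,\dots,i_p\in I}\partial_{i_1}\cdots\partial_{i_p}
L_I\pi_I(V_{i_1}\cdots V_{i_p}\rho)+e,
\end{equation}
where
\[
e=\frac{(-1)^{l+1}}{l!}\sum_{i_1,\dots,i_{l+1}\in I}\int_0^1(1-s)^l\,
\partial_{i_1}\cdots\partial_{i_{l+1}}\pi_I\LL_s
(V_{i_1}\cdots V_{i_{l+1}}\rho)\,ds
\]
and $\LL_s$ is the transfer operator of the system with $V$ replaced by $sV$.

Lemma~\ref{lem:ly} applies to $\LL_s$ uniformly in $s$, and
$\|V_i\|_{C^r}\le C_rq_i$. The operator $\pi_I$ does not increase $L^1$ norms
and commutes with $\partial_i$ for $i\in I$. Hence each derivative of $e$ has
$L^1(\T^I)$ norm $O(q_I^{l+1})$. The Sobolev inequality in dimension $|I|$
gives $\|e\|_{C^r}\le Cq_I^{l+1}$. Applying $(1-L_I)^{-1}$ settles the case
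$l=0$.

For $l\ge1$, write
\[
\pi_I(V_{i_1}\cdots V_{i_p}\rho)=\sum_{j_1,\dots,j_p}
\pi_I(u_{i_1j_1}\cdots u_{i_pj_p}\,\rho_J),
\]
and replace $\rho_J$ by its expansion to order $l-p$. By induction, the error
in $\rho_J$ is $O(\hat q_J^{\,l-p+1})$ in $C^{r+p}$. By Lemma~\ref{lem:count},
the total error in (\ref{hierarchy}) is $O(q_I\hat q_I^{\,l})$ in $C^r$, and it
has zero mean. After applying $(1-L_I)^{-1}$, the terms that were kept are
exactly $\rho_I^{(1)}+\dots+\rho_I^{(l)}$.
\end{proof}

\subsection{Expansion of the entropy and proof of Theorem~\ref{th:all}}

Let $E=\diag(f'(x_i))^{-1}DV$. Then
\begin{equation}\label{series}
\log|\det DT|=\sum_i\log|f'(x_i)|+\sum_{p\ge1}\frac{(-1)^{p-1}}p\tr E^p .
\end{equation}
As quadratic forms, $0\le Z\le2\diag(q_i)$, because
\[
x^\top(\diag(q_i)\pm Q)\,x=\tfrac12\sum_{i,j}Q_{ij}(x_i\pm x_j)^2\ge0 .
\]
By (\ref{DV}) and the monotonicity of eigenvalues,
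$|\tr E^p|\le C_0^p\tr Z^p\le(2C_0)^p\sum_iq_i^p$. We take
$2C_0\varepsilon_0\le1/2$. The terms with $p>n$ in (\ref{series}) then add up
to $O(\sum_iq_i^{n+1})$ at every point.

An entry $E_{ii'}=f'(x_i)^{-1}\sum_j\partial_{i'}u_{ij}$ involves only the
links $(i,j)$ with $i'\in\{i,j\}$. Therefore $\tr E^p$ is a sum, over the nodes
$i$ and the sequences of $p$ links grown from $\{i\}$, of functions of
$(x_j)_{j\in J}$ bounded by $CQ_{i_1j_1}\cdots Q_{i_pj_p}$. Integrate each of
them against $\rho_J$, and replace $\rho_J$ by its expansion to order $n-p$. In
the term $\log|f'(x_i)|$, expand $\rho_{\{i\}}$ to order $n$. By
Lemmas~\ref{lem:count} and \ref{lem:marg}, the errors add up to
$O(\sum_iq_i\hat q_i^{\,n})$. With (\ref{stationary}) this gives
\begin{equation}\label{general}
\Lambda=N\lambda+\sum_{l=1}^n\Lambda^{(l)}+O\Big(\sum_iq_i^{n+1}\Big),
\end{equation}
where $\Lambda^{(l)}$ collects the terms containing $l$ factors $u_{ij}$. By
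(\ref{recursion}), $\Lambda^{(l)}$ is a sum over sequences of $l$ links grown
from a single node.

Now let $g=0$, so that $q_i=\sigma\omega_i$. A sequence contributes
$\sigma^lA_{i_1j_1}\cdots A_{i_lj_l}$ times a number that depends only on $f$,
$H$ and the pattern of coincidences among its nodes. If the contribution is
nonzero, the sequence covers a connected subgraph with at most $l$ edges. The
sum over the sequences covering exactly a given subgraph depends only on its
isomorphism class. This proves (\ref{allorders}) for $\Lambda-N\lambda$.

On the synchronization manifold $E=\sigma(H'/f')\G$, so (\ref{logdet}) and
(\ref{series}) give
\begin{equation}\label{sync}
\Lambda_C=N\lambda+\sum_{p=1}^n\frac{(-1)^{p-1}}p\,\sigma^p\tr\G^p
\int\Big(\frac{H'}{f'}\Big)^ph\,dx
+O\Big(\sigma^{n+1}\sum_i\omega_i^{n+1}\Big).
\end{equation}
The trace $\tr\G^p$ is again a sum over sequences of $p$ links grown from one
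node, and hence a fixed combination of the $N_\Gamma$ with $e(\Gamma)\le p$.
Subtracting proves (\ref{allorders}) for $\Delta$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:first}}

Take $n=1$, and regard each $u_{ij}$, $i\ne j$, as a function of two variables.
Equation (\ref{recursion}) gives $\rho_{\{i\}}^{(1)}=\sum_j\RR\bar u_{ij}$.
Also $\tr E=\sum_{i,j}\partial_1u_{ij}(x_i,x_j)/f'(x_i)$. Therefore
\[
\Lambda=N\lambda+\sum_{i,j}\Big(\int\log|f'|\;\RR\bar u_{ij}\,dx
+\int\frac{\bar u_{ij}'}{f'}\,h\,dx\Big)+O\Big(\sum_iq_i^2\Big).
\]
Lemma~\ref{lem:marg} with $N=1$ gives $h_g=h+gk\RR S^0+O(g^2k^2)$. We insert
this in (\ref{logdet}) and (\ref{series}), using $\sum_ju_{ij}^0=gkS^0$ and
$|g|k\le q_i$, and find
\[
\Lambda_C=N\lambda+\sum_{i,j}\Big(\int\log|f'|\;\RR u_{ij}^0\,dx
+\int\frac{\partial_1u_{ij}(x,x)}{f'(x)}\,h(x)\,dx\Big)
+O\Big(\sum_iq_i^2\Big).
\]
Hence $\Delta=\sum_{i,j}c[u_{ij}]+O(\sum_iq_i^2)$. Since $c$ is linear and
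$q_i=\sigma\omega_i+|g|k$, this is (\ref{first}).

The map $H\mapsto c_H$ is linear and continuous, so it remains to show that it
is not zero when $f'$ is not constant. Put $\psi=\log|f'|-\int\log|f'|\,dx$.
Let $v$ be the primitive of $(1-L)\psi$ with zero mean, and let
$H=(v/h)\circ f$. Then $L(Hh)=v$ and $\bar H=\int v=0$, so
$\RR(\bar H-H)=(1-L)^{-1}v'=\psi$. By (\ref{cH}),
$c_H=\int\psi^2dx>0$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:bern}}

This is a second variation about a linear map; see \cite{ruelle03} for a
related computation for a single toral map. Here $h=1$ and $(LH)'=m^{-1}LH'$,
so that
\[
\rho_{\{i\}}^{(1)}=\sigma\omega_i\,\RR(\bar H-H)
=\frac{\sigma\omega_i}m\sum_{t\ge1}L^tH' .
\]
We compute (\ref{general}) with $n=2$ and $E=(\sigma/m)\,\G\diag(H'(x_j))$. The
first term of (\ref{series}) is the constant $N\log|m|$. Since $\int H'=0$ and
$\int H'L^tH'=\eta_t$, the term $p=1$ contributes
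\[
\frac\sigma m\sum_i\G_{ii}\int H'\big(1+\rho_{\{i\}}^{(1)}\big)dx
=-\frac{\sigma^2}{m^2}\,\eta_+\sum_i\omega_i^2 .
\]
The term $p=2$ contributes
\[
-\frac{\sigma^2}{2m^2}\sum_{i,j}\G_{ij}\G_{ji}\int_{\T^N}H'(x_i)H'(x_j)\,dx
=-\frac{\sigma^2}{2m^2}\,\eta_0\sum_i\omega_i^2 .
\]
On the other hand, $\tr\G^2=\sum_i(\omega_i^2+\omega_i)$, and (\ref{sync})
gives
\[
\Lambda_C=N\log|m|-\frac{\sigma^2}{2m^2}\,\eta_0\sum_i(\omega_i^2+\omega_i)
+O\Big(\sigma^3\sum_i\omega_i^3\Big).
\]
The difference is (\ref{second}).

Finally, suppose that $\eta_+>0$ and $\sigma\omega_{\max}\le\varepsilon$. The
main term of (\ref{second}) equals
$m^{-2}\eta_+\sigma^2\av{\omega^2}(\kappa_c-\kappa)/\kappa$, and the error is
$O(\varepsilon\sigma^2\av{\omega^2})$. If $|\kappa-\kappa_c|\ge\delta$, then
$|\kappa_c-\kappa|/\kappa\ge\delta/(\kappa_c+\delta)$. For small
$\varepsilon$, independently of the graph, $\Delta$ therefore has the sign of
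$\kappa_c-\kappa$.\hfill$\square$

\end{document}
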